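\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\newcommand{\restr}{\upharpoonright}
\newcommand{\subs}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\begin{document}
\title{Getting more colors without minimal walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Eisworth's coloring theorem for successors of singular cardinals. The proof treats all cofinalities at once, and it uses no minimal walks, elementary submodels, or prior club-guessing theorems. Beyond basic facts on stationary sets, it assumes only the existence of scales.
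\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of a theorem of Eisworth~\cite{colors1} on colorings of pairs at the successor of a singular cardinal. The theorem was motivated by the following relation of Erd\H{o}s, Hajnal, and Rado~\cite{EHR}.

\begin{definition}
We write $\lambda\nrightarrow[\lambda]^2_\theta$ if some $c:[\lambda]^2\rightarrow\theta$ maps $[A]^2$ onto $\theta$ for every $A\subs\lambda$ of cardinality $\lambda$.
\end{definition}

Eisworth showed that for singular $\mu$, witnesses to $\mu^+\nrightarrow[\mu^+]^2_\theta$ for the various $\theta<\mu$ can be merged into a witness to $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$. The merging is done by the following {\sf ZFC} result.

\begin{mainthm}[Eisworth]
Every singular cardinal $\mu$ admits a function
\begin{equation*}
D:[\mu^+]^2\rightarrow[\mu^+]^2\times\cf(\mu)
\end{equation*}
with the following property: if $A\subs\mu^+$ is unbounded, then
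\begin{equation*}
[S]^2\times\cf(\mu)\subs\ran(D\restr[A]^2)
\end{equation*}
for some stationary $S\subs\mu^+$.
\end{mainthm}

The proof in~\cite{colors1} starts from two club-guessing theorems: one of Shelah~\cite{cardarith} when $\cf(\mu)>\aleph_0$, and the off-center guessing of~\cite{ideals} when $\cf(\mu)=\aleph_0$. The guessing sequences are built into generalized $C$-sequences, and Todor\v{c}evi\'c's minimal walks~\cite{acta} along these are analyzed separately in the two cases. An argument with a scale and elementary submodels completes the proof. The later strengthenings by Eisworth~\cite{colors2} and Rinot~\cite{rinot} use the same tools and the same division into cases; see also the account in the introduction of~\cite{rz}. We know of no other proofs.

We keep the scale and the outline of Eisworth's definition of $D$, but replace each walk by a single step. To every $\beta<\mu^+$ we attach sets $X^i_\beta$ ($i<\cf(\mu)$) of cardinality less than $\mu$, and the step from $\beta$ toward $\alpha$ lands on $\min(X^i_\beta\setminus\alpha)$. For $\delta<\beta$ we will have $X^i_\delta\subs X^i_\beta$ for all large $i$, so points guessed at $\delta$ are inherited by every larger $\beta$. Consequently very little guessing is needed. For each club we need one ordinal $\delta$, of any cofinality, and one suitable point in each $X^i_\delta$. These points need not lie close to $\delta$, and the sets need not be closed. Section~3 obtains this much from scratch, and Section~4 deduces the theorem. Section~5, which is not needed for the proof, shows that the same function $D$ also has the stronger properties studied in~\cite{colors2,rinot}.

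Several of the ideas are borrowed. Lemma~\ref{scalelemma} is the argument behind Shelah's theorem $\mu^+\nrightarrow[\mu^+]^2_{\cf(\mu)}$ from~\cite{cardarith}, written without submodels. The sets $X^i_\beta$ essentially form a transitive covering matrix, a standard object (see~\cite{lh}). Lemma~\ref{mainlemma} is a weak relative of off-center guessing~\cite{ideals}. Its proof follows Shelah's method of accumulating counterexample clubs until certain ordinals stop decreasing, as in~\cite[Chapter~III]{cardarith} and~\cite{819}. What we add is the observation that this weak form has a short uniform proof and makes the walks unnecessary.

\section{Background material}

Throughout, $\mu$ is a singular cardinal, $\kappa=\cf(\mu)$, and ``club'' means closed unbounded subset of $\mu^+$. Elements of $[\mu^+]^2$ are written as increasing pairs, and $\sup\emptyset=0$.

\medskip
\noindent{\sf Scales}
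\medskip

For ordinal-valued functions on $\kappa$, write $f<^*g$ if $f(j)<g(j)$ for all sufficiently large $j<\kappa$. The one result we quote is Shelah's theorem that scales exist (\cite[Chapter~II, \S1]{cardarith}; see also~\cite{handbook}).

\begin{fact}
There are an increasing sequence $\langle\mu_i:i<\kappa\rangle$ of regular cardinals above $\kappa$ with supremum $\mu$, and a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\mu^+\rangle$ in $\prod_{i<\kappa}\mu_i$, such that every $g\in\prod_{i<\kappa}\mu_i$ satisfies $g<^*f_\alpha$ for some $\alpha<\mu^+$.
\end{fact}

Fix such sequences, and define $\Gamma:[\mu^+]^2\rightarrow\kappa$ by
\begin{equation}
\Gamma(\alpha,\beta)=\sup\{j<\kappa:f_\beta(j)\leq f_\alpha(j)\}.
\end{equation}

\begin{lemma}
\label{scalelemma}
For every unbounded $B\subs\mu^+$ there is an $\epsilon(B)<\mu^+$ such that whenever $\epsilon(B)\leq\beta<\mu^+$, the set $\{\Gamma(\alpha,\beta):\alpha\in B\cap\epsilon(B)\}$ contains all sufficiently large $j<\kappa$.
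\end{lemma}
\begin{proof}
The set $V_j=\{f_\alpha(j):\alpha\in B\}$ is unbounded in $\mu_j$ for all large $j$. Otherwise a member of $\prod_j\mu_j$ taking the value $\sup V_j$ whenever $V_j$ is bounded would not be $<^*f_\alpha$ for any $\alpha\in B$.

For each $j$, choose $B_j\subs B$ with $|B_j|\leq\mu_j$ and $V_j=\{f_\alpha(j):\alpha\in B_j\}$. For $l<\kappa$ put
\begin{equation}
g(l)=\sup\{f_\alpha(l):\alpha\in B_j\text{ for some }j<l\}.
\end{equation}
Then $g(l)<\mu_l$, because $\mu_l$ is regular and greater than $\kappa$. Choose $\epsilon(B)<\mu^+$ so that $\bigcup_jB_j\subs\epsilon(B)$ and $g<^*f_{\epsilon(B)}$.

Given $\beta\geq\epsilon(B)$, let $j$ be so large that $V_j$ is unbounded in $\mu_j$ and $g(l)<f_\beta(l)$ for all $l>j$. Take $\alpha\in B_j$ with $f_\beta(j)\leq f_\alpha(j)$. For $l>j$ we have $f_\alpha(l)\leq g(l)<f_\beta(l)$, so $\Gamma(\alpha,\beta)=j$.
\end{proof}

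\medskip
\noindent{\sf Hulls}
\medskip

Each nonzero $\xi<\mu^+$ has cofinality less than $\mu$, so we can fix a surjection $e_\xi:\mu\rightarrow\xi$ such that the image $e_\xi[\cf(\xi)]$ is cofinal in $\xi$. (For successor $\xi$, this says that $e_\xi(0)$ is the predecessor of $\xi$.)

\begin{definition}
Let $\cE$ be a family of at most $\kappa$ clubs, let $i<\kappa$, and let $\beta<\mu^+$. Then $X^i_\beta(\cE)$ is the smallest set $X$ such that $\beta\in X$ and, for every nonzero $\xi\in X$,
\begin{equation*}
e_\xi[\mu_i]\subs X\qquad\text{and}\qquad\sup(E\cap\xi)\in X\text{ for all }E\in\cE.
\end{equation*}
\end{definition}

Being the closure of $\{\beta\}$ under $\mu_i$ functions, none of which increases its argument, $X^i_\beta(\cE)$ is a subset of $\beta+1$ of cardinality at most $\mu_i$. It grows with $\cE$. Moreover,
\begin{equation}
\label{inherit}
\delta<\beta\ \Longrightarrow\ X^i_\delta(\cE)\subs X^i_\beta(\cE)\text{ for all sufficiently large }i<\kappa,
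\end{equation}
since the inclusion holds as soon as $\delta\in e_\beta[\mu_i]$.

\begin{lemma}
\label{hulllemma}
Suppose $\gamma\leq\delta<\mu^+$, $\cf(\gamma)>\mu_i$, and $\gamma$ lies in every member of $\cE$. Then $\xi=\min(X^i_\delta(\cE)\setminus\gamma)$ also has cofinality greater than $\mu_i$ and lies in every member of $\cE$.
\end{lemma}
\begin{proof}
We may assume $\gamma<\xi$. The set $X^i_\delta(\cE)$ includes $e_\xi[\mu_i]$ and misses $[\gamma,\xi)$. Thus $e_\xi[\mu_i]$ is not cofinal in $\xi$, and so $\cf(\xi)>\mu_i$. For $E\in\cE$, the ordinal $\sup(E\cap\xi)$ lies in $X^i_\delta(\cE)\cap[\gamma,\xi]$. It therefore equals $\xi$, and so $\xi\in E$.
\end{proof}

\section{Main Lemma}

We now choose $\cE$ so that the hulls meet every club, and not just those in $\cE$, at points of large cofinality.

\begin{lemma}
\label{mainlemma}
There is a family $\cE$ of at most $\kappa$ clubs with the following property. For every club $E$ there is a $\delta<\mu^+$ such that, for each $i<\kappa$, the set $X^i_\delta(\cE)\cap E$ contains an ordinal $\xi_i$ with $\cf(\xi_i)>\mu_i$.
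\end{lemma}
\begin{proof}
Suppose not. By recursion on $\nu<\kappa^+$, choose a club $E_\nu$ witnessing that $\cE_\nu=\{E_\sigma:\sigma<\nu\}$ lacks the property. As $\kappa^+<\mu$, the set $\bigcap_{\nu<\kappa^+}E_\nu$ is a club, so for each $i<\kappa$ it has an element $\gamma_i$ of cofinality $\mu_i^+$. Let $\delta=\sup_{i<\kappa}\gamma_i$, and put
\begin{equation}
\xi_i(\nu)=\min(X^i_\delta(\cE_\nu)\setminus\gamma_i).
\end{equation}
For fixed $i$ this ordinal is non-increasing in $\nu$, so it drops only finitely often. There are only $\kappa$ values of $i$, hence some $\nu<\kappa^+$ satisfies $\xi_i(\nu)=\xi_i(\nu+1)$ for all $i<\kappa$.

Now $\xi_i(\nu)$ lies in $X^i_\delta(\cE_\nu)$ by definition. By Lemma~\ref{hulllemma} applied to $\cE_{\nu+1}$, it also lies in $E_\nu$ and has cofinality greater than $\mu_i$. As this holds for every $i$, we have contradicted the choice of $E_\nu$.
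\end{proof}

From now on we fix such an $\cE$ and write $X^i_\beta$ for $X^i_\beta(\cE)$.

\section{Main Theorem}

Fix $\iota:\kappa\rightarrow\kappa\times\kappa$ taking each value unboundedly often. Given $\alpha<\beta<\mu^+$, let $\langle i,\tau\rangle=\iota(\Gamma(\alpha,\beta))$, and set
\begin{align}
\beta^*&=\min(X^i_\beta\setminus\alpha),\\
\eta^*&=\sup(X^i_\beta\cap\alpha),\\
\alpha^*&=\min(X^i_\alpha\setminus(\eta^*+1)).
\end{align}
If $\eta^*<\alpha<\beta^*$, then $\alpha^*$ exists and is at most $\alpha$, and we define
\begin{equation}
D(\alpha,\beta)=\langle\alpha^*,\beta^*,\tau\rangle.
\end{equation}
Otherwise let $D(\alpha,\beta)=\langle\alpha,\beta,\tau\rangle$. In words, $\alpha$ falls into a gap of $X^i_\beta$. The top of the gap is $\beta^*$, and $\alpha^*$ is the first element of $X^i_\alpha$ inside the gap.

\begin{theorem}[Main Theorem]
\label{main}
For every unbounded $A\subs\mu^+$ there is a stationary $S\subs\mu^+$ with $[S]^2\times\kappa\subs\ran(D\restr[A]^2)$.
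\end{theorem}
\begin{proof}
We first sort the elements of $A$ by their gaps. For $i<\kappa$ and $\eta<\xi<\mu^+$, let
\begin{equation}
A(i,\eta,\xi)=\{\beta\in A:\xi\in X^i_\beta\text{ and }\sup(X^i_\beta\cap\xi)=\eta\}.
\end{equation}

Let $E$ be any club, and take $\delta$ and $\langle\xi_i:i<\kappa\rangle$ from Lemma~\ref{mainlemma}. If $\beta\in A$ and $\beta>\delta$, then by~(\ref{inherit}) there is an $i$ with $\xi_i\in X^i_\beta$. Since $|X^i_\beta|\leq\mu_i<\cf(\xi_i)$, we have $\beta\in A(i,\eta,\xi_i)$ for some $\eta<\xi_i$. There are at most $\mu$ such pairs $\langle i,\eta\rangle$, so one of the sets $A(i,\eta,\xi_i)$ is unbounded.

Thus every club contains a $\xi$ for which some $A(i,\eta,\xi)$ is unbounded. By Fodor's lemma we can fix $i<\kappa$, $\eta<\mu^+$, and a stationary $T\subs\mu^+\setminus(\eta+1)$ such that $A_\xi:=A(i,\eta,\xi)$ is unbounded for every $\xi\in T$. In the notation of Lemma~\ref{scalelemma}, let
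\begin{equation}
\label{Sdef}
S=\{\zeta\in T:\epsilon(A_\xi)\leq\zeta\text{ for all }\xi\in T\cap\zeta\}.
\end{equation}
This is the intersection of $T$ with a club, so it is stationary.

Let $\xi<\zeta$ in $S$ and $\tau<\kappa$ be given. Pick any $\beta\in A_\zeta$. Since $\epsilon(A_\xi)\leq\zeta\leq\beta$, Lemma~\ref{scalelemma} and the choice of $\iota$ yield $\alpha\in A_\xi\cap\zeta$ with $\iota(\Gamma(\alpha,\beta))=\langle i,\tau\rangle$. We have
\begin{equation}
\eta<\xi\leq\alpha<\zeta\leq\beta.
\end{equation}
As $\beta\in A_\zeta$ and $\eta<\alpha<\zeta$, the computation of $D(\alpha,\beta)$ gives $\beta^*=\zeta$ and $\eta^*=\eta$. As $\alpha\in A_\xi$, it then gives $\alpha^*=\xi$. Hence $D(\alpha,\beta)=\langle\xi,\zeta,\tau\rangle$.
\end{proof}

\section{Conclusions}

For completeness we include the application for which the theorem was designed. The deduction is that of~\cite{colors1}.

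\begin{corollary}[Eisworth]
If $\mu^+\nrightarrow[\mu^+]^2_\theta$ for arbitrarily large $\theta<\mu$, then $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$.
\end{corollary}
\begin{proof}
For $\tau<\kappa$ let $c_\tau$ witness $\mu^+\nrightarrow[\mu^+]^2_{\mu_\tau}$. When $D(\alpha,\beta)=\langle\xi,\zeta,\tau\rangle$, put $c(\alpha,\beta)=e_\zeta(c_\tau(\xi,\zeta))$. Given an unbounded $A\subs\mu^+$ and $\gamma<\mu^+$, take $S$ from Theorem~\ref{main}. For some $\sigma<\mu$, the set $S'$ of nonzero $\zeta\in S$ with $e_\zeta(\sigma)=\gamma$ is unbounded. Choose $\tau$ with $\sigma<\mu_\tau$, and then $\xi<\zeta$ in $S'$ with $c_\tau(\xi,\zeta)=\sigma$. Some pair from $A$ is sent by $D$ to $\langle\xi,\zeta,\tau\rangle$, and $c$ gives that pair the color $\gamma$.
\end{proof}

Rinot~\cite[Theorem~2]{rinot} extended the Main Theorem to rectangles. Building also on~\cite{colors2}, he obtained a version for disjoint families of sets of size less than $\kappa$ \cite[Theorem~3.1]{rinot}. Our function $D$ handles both situations without modification.

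\begin{proposition}
Let each of $\cA$ and $\cB$ be a family of $\mu^+$ pairwise disjoint nonempty members of $[\mu^+]^{<\kappa}$. Then there is a stationary $S\subs\mu^+$ such that for all $\xi<\zeta$ in $S$ and $\tau<\kappa$, there are $a\in\cA$ and $b\in\cB$ with $a\subs\min(b)$ and $D[a\times b]=\{\langle\xi,\zeta,\tau\rangle\}$.
\end{proposition}
\begin{proof}
Lemma~\ref{scalelemma} takes the following form.
\begin{itemize}
\item[$(*)$] For each $\cA'\subs\cA$ of size $\mu^+$ there is an $\epsilon=\epsilon(\cA')<\mu^+$ such that if $b\in\cB$ and $\min(b)\geq\epsilon$, then for all large $j<\kappa$ some $a\in\cA'$ satisfies $a\subs\epsilon$ and $\Gamma[a\times b]=\{j\}$.
\end{itemize}
To see this, put $f_a(j)=\min_{\alpha\in a}f_\alpha(j)$. Since $|a|<\kappa$, the function $f_a$ eventually agrees with $f_{\min(a)}$. So, as before, $V_j=\{f_a(j):a\in\cA'\}$ is unbounded in $\mu_j$ for all large $j$. Choose $\cA'_j\subs\cA'$ of size at most $\mu_j$ realizing every value in $V_j$, and define $g$ and $\epsilon$ from $B_j=\bigcup\cA'_j$ as in Lemma~\ref{scalelemma}. Given $b$, let $j$ be so large that $V_j$ is unbounded and $g(l)<f_\beta(l)$ for all $l>j$ and $\beta\in b$. Any $a\in\cA'_j$ with $f_a(j)\geq\sup_{\beta\in b}f_\beta(j)$ is as required.

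For $\cC\in\{\cA,\cB\}$, $i<\kappa$, and $\eta\leq\eta'<\xi<\mu^+$, let $\cC(i,\eta,\eta',\xi)$ consist of those $c\in\cC$ such that every $\beta\in c$ satisfies
\begin{equation*}
\xi\in X^i_\beta\quad\text{and}\quad\eta\leq\sup(X^i_\beta\cap\xi)\leq\eta'.
\end{equation*}
Given a club $E$, take $\delta$ and $\langle\xi_i:i<\kappa\rangle$ from Lemma~\ref{mainlemma}. The families $\cC(i,\eta,\eta',\xi)$ that have $\xi\leq\delta$ and size at most $\mu$ have a union of size at most $\mu$. Choose $a\in\cA$ and $b\in\cB$ outside this union, with $\delta<\min(a)$ and $\sup(a)<\min(b)$. By~(\ref{inherit}) and the regularity of $\kappa$, there is an $i$ such that
\begin{equation*}
X^i_\delta\subs X^i_\alpha\subs X^i_\beta\quad\text{for all }\alpha\in a\text{ and }\beta\in b.
\end{equation*}
Put $\xi=\xi_i$, $\eta=\sup\bigcup_{\alpha\in a}(X^i_\alpha\cap\xi)$, and $\eta'=\sup\bigcup_{\beta\in b}(X^i_\beta\cap\xi)$. Then $\xi\in E$ and $\eta\leq\eta'<\xi\leq\delta$. The families
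\begin{equation*}
\cA_\xi:=\cA(i,0,\eta,\xi)\quad\text{and}\quad\cB_\xi:=\cB(i,\eta,\eta',\xi)
\end{equation*}
contain $a$ and $b$ respectively, so both have size $\mu^+$.

As $E$ was arbitrary, Fodor's lemma gives fixed $i$, $\eta$, $\eta'$ and a stationary set $T$ of ordinals $\xi>\eta'$ with $|\cA_\xi|=|\cB_\xi|=\mu^+$. Define $S$ as in~(\ref{Sdef}), using $\epsilon(\cA_\xi)$. Given $\xi<\zeta$ in $S$ and $\tau<\kappa$, pick $b\in\cB_\zeta$. By $(*)$ there is an $a\in\cA_\xi$ such that $a\subs\zeta$ and $\iota\circ\Gamma$ has constant value $\langle i,\tau\rangle$ on $a\times b$. For $\alpha\in a$ and $\beta\in b$ we have $\eta'<\xi\leq\alpha<\zeta\leq\beta$, so $\beta^*=\zeta$ and $\eta\leq\eta^*\leq\eta'$. Since $X^i_\alpha$ contains $\xi$ and misses the interval $(\eta,\xi)$, we get $\alpha^*=\xi$. Thus $D(\alpha,\beta)=\langle\xi,\zeta,\tau\rangle$.
\end{proof}

\end{document}
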